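# Large level spacings of the critical power-law banded random matrix model in the three Wigner–Dyson classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies describe the tail of the level spacing distribution of the critical power-law banded random matrix model by $\exp(-As^\alpha)$. In the symplectic class the fitted exponent grows with the bandwidth $b$ from 1 to about 2.7. We prove that, for $N\times N$ matrices, the probability of a gap of order $s$ mean spacings lies between $\exp[-s(\ln N)^{\theta}]$ and $\exp[-s(\ln N)^{-8}]$ whenever $(\ln N)^\theta\le s\le N$. Here $\theta$ is a numerical constant. The bounds hold for every $b>0$ and for orthogonal, unitary and symplectic symmetry. Hence $\alpha=1$ once $s$ exceeds every power of $\ln N$, whatever the bandwidth and the symmetry. The proof is nonperturbative. It does not cover spacings that stay bounded as $N\to\infty$.

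## 1. Introduction

Disorder can turn a conductor into an insulator by localizing its eigenstates [1]. At the transition the states are multifractal, and the spectrum has features of both phases [2]. Close levels repel as in a metal, yet wide gaps are much more frequent than in a metal.

Away from the transition the cost of a wide gap is well understood. In each of Dyson's classes, $\beta=1,2,4$, minus the logarithm of the probability of a gap of $s$ mean spacings grows like $s^2$ [3]. For the uncorrelated levels of an insulator it grows like $s$. Two laws have been proposed for the critical point: linear growth [4,5], and growth like $s^\alpha$ with $\alpha>1$ [6].

The usual testing ground for such proposals is the power-law banded random matrix (PBRM) model [7], which has a line of critical points labeled by a bandwidth $b$. Its analytical theory consists mainly of expansions at small or large $b$ [2,8,9]. Exponential tails occur in solvable invariant ensembles [10,11], but the connection of these ensembles with the PBRM model rests on a comparison of limiting cases [12]. The recent rigorous work of Fan, Yang and Yin [13] bounds localization lengths from below; at criticality it treats complex entries and a bandwidth that grows as a power of $N$.

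The tail of the PBRM spacing distribution has been studied numerically. For $\beta=1$, Cuevas [14] found an exponent that increases with $b$ from 1 to 2. Carrera-Núñez, Martínez-Argüello and Méndez-Bermúdez [15] introduced the symplectic model and gave numerical evidence that it is critical. For $\beta=2$ and 4 they obtained still larger exponents.

Here we prove two-sided bounds on this tail for the model of Ref. [15], in all three classes and at every fixed bandwidth. The cost of a gap is linear in its length, up to powers of $\ln N$. In particular, the symplectic model does not have the rigid spectrum of a metal, however large $b$ is. We know of no earlier proof of this statement. We do not address the heuristic formulas for multifractal dimensions that were also tested in Ref. [15].

Section 2 defines the model and Section 3 states the results. Sections 4 and 5 prove the lower and upper bounds, and Section 6 concludes. The averaging formulas used in the proofs are collected in Appendix A.

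## 2. The critical PBRM model in the three symmetry classes

The sites $x=1,\dots,N$ form a ring with distance $d(x,y)$. The Hamiltonian $H$ is Hermitian, with real ($\beta=1$), complex ($\beta=2$) or real quaternion ($\beta=4$) entries. Up to Hermiticity, the entries are independent centered Gaussians. Each off-diagonal entry has $\beta$ independent real components of equal variance. The variances $S_{xy}=\langle|H_{xy}|^2\rangle$ are [15]

$$S_{xx}=\frac1\beta,\qquad S_{xy}=\frac{1}{2(1+\delta_{\beta,4})}\left[1+\left(\frac{N}{\pi b}\sin\frac{\pi|x-y|}{N}\right)^{2}\right]^{-1}\quad(x\ne y). \tag{1}$$

For the off-diagonal variances we use only translation invariance and

$$c\,d(x,y)^{-2}\le S_{xy}\le C\,d(x,y)^{-2}. \tag{2}$$

Quaternions are written as $2\times2$ complex blocks. Thus each site has $\nu=2$ components for $\beta=4$, and $\nu=1$ otherwise. Traces, determinants, the operator norm $\|\cdot\|$ and the Hilbert–Schmidt norm $\|\cdot\|_2$ refer to this complex representation. A function on the sites is identified with a diagonal matrix. The levels $e_1\le\dots\le e_N$ count each Kramers pair once.

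We fix $\beta$, $b$ and an energy range $|E|\le E_0$. The positive constants $c,C$ may depend on these three parameters, and $N$ is sufficiently large. We put

$$L=\ln N .$$

The notation $X\prec Y$ means $X\le L^aY$ for a numerical exponent $a$ that depends on no parameter. An event is *overwhelming* if it fails with probability $O(N^{-3})$.

We shall cut the ring into arcs, called *blocks*. The *wall* between the sites $j$ and $j+1$ carries the weight

$$\Gamma_j(x)=|x-j-\tfrac12|^{-1}$$

on the two blocks adjacent to it. Their total length will always be at most $N/2$. For $x,y$ on opposite sides of the wall, Eq. (2) gives the first of the bounds

$$S_{xy}\le C\,\Gamma_j(x)\Gamma_j(y),\qquad \sum_x\Gamma_j(x)\le CL,\qquad \sum_x\Gamma_j(x)^2\le C. \tag{3}$$

## 3. Spectral statistics at large spacings

### 3.1. The tail of the nearest-neighbor spacing distribution

The cumulative spacing distribution in the chosen energy range is

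$$I_N(s)=\frac1N\Big\langle\#\{i<N:\ |e_i|\le E_0,\ N(e_{i+1}-e_i)>s\}\Big\rangle .$$

The mean density of states is bounded above and below in this range, by Eqs. (A.6) and (A.7). Unfolding therefore changes $s$ and the normalization only by bounded factors.

The form fitted in Refs. [14,15] is

$$I(s)\sim\exp(-As^\alpha). \tag{4}$$

At small $b$ the fits give $\alpha=1+\mathrm{const}\cdot b$. At large $b$ they approach $2$, $2.25$ and $2.7$ for $\beta=1$, 2 and 4. Ref. [15] presents the last two values as fit parameters and calls for an analytical study.

### 3.2. Rigorous results for the tail

Let $\mathcal N(E,s)$ be the number of levels in $[E-s/N,\,E+s/N]$.

**Theorem 1.** *There is a numerical constant $\theta\ge9$ with the following property. For every $\beta\in\{1,2,4\}$, $b>0$ and $E_0>0$ there are $c>0$ and $N_0$ such that*

$$\exp(-sL^{\theta})\le \mathbb P\big(\mathcal N(E,s)=0\big)\le \mathbb P\big(\mathcal N(E,s)\le cs\big)\le\exp(-sL^{-8}) \tag{5}$$

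*whenever $N\ge N_0$, $|E|\le E_0$ and $L^\theta\le s\le N$.*

**Corollary 2.** *For large $N$ and $L^{\theta+1}\le s\le NL^{-\theta-9}$,*

$$sL^{-9}\le-\ln I_N(s)\le 2sL^{\theta}. \tag{6}$$

*In this range, $\ln[-\ln I_N(s)]/\ln s\to1$ whenever $\ln s/\ln\ln N\to\infty$. For any fixed $\alpha>1$ and $A>0$, the law (4) already fails when $s$ is a sufficiently large power of $\ln N$.*

*Proof of the corollary.* Take a grid of energies with step $s/2N$. Every spacing counted in $I_N(s)$ contains a grid point $E$ with $|E|\le E_0+1$ and $\mathcal N(E,s/4)=0$. Different spacings give different points. Theorem 1, applied with $E_0+1$, gives
$$I_N(s)\le (C/s)\exp(-sL^{-8}/4).$$

Conversely, suppose that $\mathcal N(0,s)=0$ and that both $[-E_0,0]$ and $[0,E_0]$ contain a level. Then at least one spacing is counted. Hence
$$NI_N(s)\ge\exp(-sL^\theta)-2\exp(-cNL^{-8}).$$
These two inequalities imply (6). ∎

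## 4. Lower bound on the gap probability

We cut the ring into blocks that have only a power of $L$ levels near $E$, and open a gap in each block. The couplings across a wall are not small and can fill the gap again. We show that one scalar parameter per wall prevents this, and that a gapped block isolates its two walls from each other.

### 4.1. A single wall

Consider two adjacent blocks, and let $\Gamma$ be the weight of their common wall. Let $W$ be a Hermitian Gaussian matrix that couples the blocks, has zero diagonal blocks, and has variances obeying (3). Let $D>0$ and $J$ be nonrandom block diagonal matrices with $\|J\|\le1$. Put

$$K=DWD,\qquad Q=D\Gamma D .$$

**Lemma 3.** *Suppose that $\operatorname{tr}Q\le L^4$, and let $\phi$ be a nonrandom matrix. With overwhelming probability:*

(i) $\|K\|_2\le L^7$;

(ii) *every vector $\psi$ satisfies* $\|\psi\|\prec\|(1+JK)\psi\|+\|Q^{1/2}\psi\|$;

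(iii) *every matrix solution of $(1+JK)\psi=\phi$ satisfies* $\|Q^{1/2}\phi\|_2\prec\|Q^{1/2}\psi\|_2$.

*Proof.* Let $\Pi$ project on the eigenvectors of $Q$ with eigenvalue above $L^{-28}$, and let $\Pi'=1-\Pi$. Both projections are block diagonal. Since $\|\Gamma^{1/2}D\chi\|=\|Q^{1/2}\chi\|$ for every vector $\chi$,

$$\|\Gamma^{1/2}D\|_2\le L^2,\qquad \|\Gamma^{1/2}D\Pi'\|\le L^{-14},\qquad \|\Pi\chi\|\le L^{14}\|Q^{1/2}\chi\| .$$

Put $p=\|Q^{1/2}\Pi'\phi\|_2$. By (A.1) and the tail bound (T1) of Appendix A, with overwhelming probability

$$\|K\|_2\le L^7,\qquad \|K\Pi'\phi\|_2\le L^5p .$$

This proves (i).

Next write $K\Pi'JK\Pi'=D(WFW)D\Pi'$, where $F=D\Pi'JD$. We have
$$\|\Gamma^{1/2}F\Gamma^{1/2}\|_2\le L^{-12},\qquad \sum_y\Gamma(y)\|F_{yy}\|\le L^4 .$$
By (A.3), the mean of this product has norm at most $CL^2L^4L^{-14}$. By (A.2), its fluctuating part has root mean square Hilbert–Schmidt norm at most $CL^2L^{-12}L^2$. Thus $\|K\Pi'JK\Pi'\|\le L^{-5}$ with overwhelming probability.

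The matrix $R=\Pi'JK\Pi'$ therefore obeys $\|R\|\le L^7$ and $\|R^2\|\le L^{-5}$. Consequently

$$\|(1+R)^{-1}\|=\|(1-R)(1-R^2)^{-1}\|\le L^8. \tag{7}$$

For every $\psi$,

$$(1+R)\Pi'\psi=\Pi'(1+JK)\psi-\Pi'JK\Pi\psi . \tag{8}$$

Equations (7) and (8), with the bound on $\|\Pi\psi\|$, give (ii).

For (iii), put $a=\|Q^{1/2}\psi\|_2$ and $\xi=\Pi'(\psi-\phi)$. Equation (8) becomes
$$(1+R)\xi=-\Pi'JK(\Pi\psi+\Pi'\phi),$$
so that $\|\xi\|_2\le L^{29}a+L^{13}p$. It follows that

$$p\le a+L^{-14}\|\xi\|_2\le(1+L^{15})a+p/L .$$

Hence $p\prec a$ and $\|\xi\|_2\prec a$. Finally, $\phi-\psi=JK(\Pi\psi+\Pi'\phi+\xi)$ has Hilbert–Schmidt norm $\prec a$. Since $\|Q^{1/2}\|\le L^2$, this proves (iii). ∎

Statement (ii) says that any state which the wall brings close to the reference energy is sensitive to the potential $\Gamma$. We can therefore move all such states away, by a variant of Wegner's monotonicity argument [16].

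**Lemma 4.** *There are a nonrandom integer $g\prec1$ and a nonrandom number $\kappa\prec1$, depending only on $N$, with the following property. If $J=J^\dagger$, $J^2=1$, $\operatorname{tr}Q\le L^4$, and (i) and (ii) hold, then*

$$\|(J+K+tQ)^{-1}\|\le\kappa\quad\text{for some }t\in\{0,1/g,\dots,1\}.$$

*Proof.* There is an integer $\kappa_0\prec1$ such that, for all $t\in[0,1]$ and all $\psi$,

$$\|K+tQ\|_2\le\kappa_0,\qquad \|\psi\|\le\kappa_0\big(\|(J+K+tQ)\psi\|+\|Q^{1/2}\psi\|\big).$$

The ordered eigenvalues $\lambda_i(t)$ of $J+K+tQ$ are continuous, piecewise analytic and nondecreasing. Their derivatives are $\psi_i^\dagger Q\psi_i$, with $\psi_i$ a unit eigenvector. Thus $\lambda_i'\ge1/(4\kappa_0^2)$ wherever the derivative exists and $|\lambda_i|\le1/(2\kappa_0)$.

The ordered eigenvalues of $J$ are $\pm1$. A branch that meets $[-\frac12,\frac12]$ differs from the corresponding eigenvalue of $J$ by at least $\frac12$, either at $t=0$ or at $t=1$. By the Hoffman–Wielandt inequality there are at most $8\kappa_0^2$ such branches.

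Take $g=8\kappa_0^2$ and $\kappa=10\kappa_0^2g$. The derivative bound shows that each branch lies in $[-1/\kappa,1/\kappa]$ at no more than one of the $g+1$ grid points. At some grid point no branch lies there. ∎

### 4.2. A single block

Fix an integer $\ell\le N/20$ and an energy $\omega>0$, and put $m=\ell\omega$. By (2), there is $c_1>0$ such that $c_1\ell^{-2}\le S_{xy}/2$ whenever $d(x,y)\le3\ell$.

Let $H'$ be the Gaussian matrix on $\{1,\dots,3\ell\}$ with variances $S_{xy}-c_1\ell^{-2}$. The variance that has been set aside will be used to open the gap. Let $A_n$ be the restriction of $H'-E$ to $\{1,\dots,n\}$.

For $\lambda\ne0$ define

$$f(\lambda)=\frac1\omega\arctan\frac\omega\lambda=\frac1{2\omega}\int_{-\omega}^{\omega}\frac{dy}{\lambda-iy},\qquad u(\lambda)=\frac1{f(\lambda)}-\lambda . \tag{9}$$

These functions satisfy

$$|f(\lambda)|\le\min\{|\lambda|^{-1},2/\omega\},\qquad |u(\lambda)|\le \frac{C\omega^2}{|\lambda|+\omega}.$$

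The matrix $A_n+u(A_n)$ has a gap, and its inverse is $f(A_n)$. The size of this Green function between the two ends of the block is measured by

$$X_n=\|\Gamma_n^{1/2}f(A_n)\Gamma_0^{1/2}\|_2 .$$

**Lemma 5.** *For at least nine tenths of the integers $n\in(\ell,2\ell]$, the following bounds hold together with probability at least $1/2$:*

$$\operatorname{tr}\big[(\Gamma_0+\Gamma_n)|A_n|^{-1}\big]\le L^3,\qquad \operatorname{tr}u(A_n)^2\le L\ell\omega^3,\qquad X_n\prec m^{-1/2}. \tag{10}$$

*Proof.* Extend the weights to $\{1,\dots,3\ell\}$. For a given $n$, write $A_{3\ell}=A^0+W$, where $W$ contains the couplings across the wall $n$.

Let $\Omega_n$ be the event $\operatorname{tr}[(\Gamma_0+\Gamma_n)|A^0|^{-1}]\le L^3$. By (A.6), $A^0$ has an eigenvalue in $[-N^{-2},N^{-2}]$ with probability $O(1/N)$. The other eigenvalues contribute at most $CL^2$ to the mean of the trace. Hence $\mathbb P(\Omega_n)=1-O(1/L)$. The second bound in (10) also fails with probability $O(1/L)$, by (A.6) and $\int u^2\le C\omega^3$.

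For the third bound, compare

$$x_n(y)=\|\Gamma_n^{1/2}(A_n-iy)^{-1}\Gamma_0^{1/2}\|_2\quad\text{and}\quad a_n(y)=\|\Gamma_n^{1/2}(A_{3\ell}-iy)^{-1}\Gamma_0^{1/2}\|_2 .$$

The resolvent in $a_n$ does not depend on $n$, and $\sum_n\Gamma_n(x)\le CL$. Thus (A.6) gives

$$\sum_n\langle a_n(y)^2\rangle\le CL\,\big\langle\operatorname{tr}\Gamma_0(A_{3\ell}^2+y^2)^{-1}\big\rangle\le\frac{CL^2}{|y|}. \tag{11}$$

Condition on $A^0$, assume $\Omega_n$, and apply Lemma 3 with

$$D=|A^0|^{-1/2},\qquad J=|A^0|(A^0-iy)^{-1},\qquad \phi=JD\Gamma_0^{1/2}.$$

By the resolvent identity, $\psi=D^{-1}(A_{3\ell}-iy)^{-1}\Gamma_0^{1/2}$ solves $(1+JK)\psi=\phi$. Moreover, $\|Q^{1/2}\psi\|_2=a_n(y)$ and $\|Q^{1/2}\phi\|_2\ge x_n(y)$. So $x_n(y)\prec a_n(y)$ with conditional probability at least $1/2$.

Since $x_n(y)$ does not depend on $W$, this implies $x_n(y)\prec\langle a_n(y)\rangle_W$ on $\Omega_n$. Equations (9) and (11) now give

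$$\frac1\ell\sum_{\ell<n\le2\ell}\langle \mathbf 1_{\Omega_n}X_n\rangle\prec\frac1{2\omega}\int_{-\omega}^{\omega}\frac{dy}{\sqrt{\ell|y|}}=\frac{2}{\sqrt m}.$$

Markov's inequality, first in $n$ and then in the disorder, completes the proof. ∎

### 4.3. The whole ring

Take

$$\omega=5\kappa^2s/N,\qquad \ell=\lceil L^{r}/\omega\rceil ,$$

where $r$ is a large numerical constant fixed below. No exponent hidden in the preceding lemmas depends on $r$. If $r$ is large enough and $L^{r+1}\le s\le N$, then $L\le\ell\le N/20$ and $L^r\le m\le2L^r$.

**The partition.** Write $N$ as a sum of integers between $5\ell/2$ and $3\ell$. Each of these has at least $\ell/2-1$ representations as $n+n'$ with $n,n'\in(\ell,2\ell]$. At most $\ell/5$ representations use a length excluded by Lemma 5. We can thus cut the ring into an even number $M\le N/\ell$ of blocks, all of admissible length. Call the walls alternately even and odd.

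Decompose $H$ into independent parts,

$$H-E=A+Y+\sum_jW_j+W_{\rm far}.$$

Here $A=\bigoplus_BA_B$, and $A_B$ is distributed as $A_{|B|}$. The matrix $Y$ is block diagonal, with entries of variance $c_1\ell^{-2}$. The matrix $W_j$ couples the two blocks at the wall $j$, and $W_{\rm far}$ couples nonadjacent blocks.

All blocks satisfy (10) with probability at least $2^{-M}$. Condition on such an $A$, and put

$$D=|f(A)|^{1/2},\qquad J=\operatorname{sgn}A .$$

Then

$$D(A+u(A))D=J,\qquad \|D\|^2\le2/\omega,\qquad \operatorname{tr}D\Gamma_jD\le 2L^3,\qquad \operatorname{tr}_BD^2\le2\ell L^3 .$$

**The weak couplings.** The last bound and (2) give

$$\|\langle(DYD)^2\rangle\|+\|\langle(DW_{\rm far}D)^2\rangle\|\le \frac C\omega\sum_{k\ge1}\frac{\ell L^3}{(k\ell)^2}\le\frac{CL^3}m .$$

By (T2), both $DYD$ and $DW_{\rm far}D$ have norm at most $L^3m^{-1/2}$ with overwhelming probability. The first shift inequality in (A.4), together with (10), then gives

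$$\mathbb P_Y\Big(\|D(Y-u(A))D\|\le L^3m^{-1/2}\Big)\ge\tfrac12\exp(-CLm^3M). \tag{12}$$

This is the cost of opening all the block gaps.

**The walls.** With overwhelming probability at each wall, Lemmas 3 and 4 provide $t_j\in\{0,1/g,\dots,1\}$ such that

$$Z_j=D(W_j+t_j\Gamma_j)D\quad\text{obeys}\quad\|(1+JZ_j)^{-1}\|\le\kappa .$$

Let $Z_{\rm e}$ and $Z_{\rm o}$ be the sums of the $Z_j$ over even and odd walls. Walls of equal parity act on disjoint pairs of blocks. Therefore $1+JZ_{\rm e}$ and $1+JZ_{\rm o}$ also have inverses of norm at most $\kappa$.

Each block $B$ has one even wall $j$ and one odd wall $j'$. Hence

$$Z_{\rm e}JZ_{\rm o}=\sum_BD(W_j+t_j\Gamma_j)\,f(A_B)\,(W_{j'}+t_{j'}\Gamma_{j'})D .$$

Expand each summand into four terms and bound $t_j,t_{j'}$ by 1. The matrices $W_j$ and $W_{j'}$ are independent. By (A.1), each term has root mean square Hilbert–Schmidt norm at most $CL^3X_B$, where $X_B$ is the quantity in (10) for the block $B$.

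Each summand acts within three consecutive blocks, so the norm of the sum is at most three times the largest norm of a summand. By (T1) and a union bound,

$$\|Z_{\rm e}JZ_{\rm o}\|\prec m^{-1/2}.$$

All the conditions on the $W_j$ and $W_{\rm far}$ hold together with probability at least $1/2$. Given $A$, they are independent of the event (12).

**The gap.** Put $w=\sum_jt_j\Gamma_j$. We have the identity

$$JD(H+w-E)D=(1+JZ_{\rm e})(1+JZ_{\rm o})-JZ_{\rm e}JZ_{\rm o}+JD\big(Y-u(A)+W_{\rm far}\big)D .$$

The first term has an inverse of norm at most $\kappa^2$. The other two have norm $\prec m^{-1/2}$. Fix $r$ so large that their sum has norm at most $1/(2\kappa^2)$. Then

$$\|(H+w-E)^{-1}\|\le4\kappa^2/\omega<N/s .$$

Thus, with probability at least $\exp(-L^2m^3M)$, one of $(g+1)^M$ nonrandom potentials $w$ makes $H+w$ free of levels in the window. For some fixed $w$ this has probability at least $\exp(-2L^2m^3M)$.

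By (3), $\sum_xw(x)^2\le CM$. The second inequality in (A.4), applied to the diagonal of $H$, removes $w$:

$$-\ln\mathbb P\big(\mathcal N(E,s)=0\big)\le5L^2m^3M\le25L^2m^2\kappa^2s .$$

The factor multiplying $s$ is at most a fixed power of $L$. This proves the lower bound in (5).

## 5. Upper bound on the gap probability

We now show that the couplings between blocks can expel only a small fraction of the levels present in the blocks.

Put $\omega=s/2N$, $\ell=\lceil L^7/\omega\rceil$ and $m=\ell\omega$. Cut the ring into $M$ blocks with lengths in $[\ell,2\ell]$. Then $M\ge s/(8L^7)$ and $mM\ge s/4$. Write $H-E=A+W$, where $A=\bigoplus A_B$ is now the entire block diagonal part. Let $n_B$ be the number of eigenvalues of $A_B$ in $(-\omega,\omega)$.

### 5.1. Comparison with the decoupled blocks

Put $D=\max(|A|,\omega)^{-1/2}$. Let $\Gamma_B$ be the sum of the two wall weights on $B$, and let $q_1\ge q_2\ge\cdots$ be the eigenvalues of $Q_B=D\Gamma_BD$ on $B$. Define $k_B$ as the least $k\ge0$ with

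$$\sum_{i>k}q_i\le L^3 .$$

Let $\Pi'$ be the projection that removes the first $k_B$ eigenvectors in every block, and put $K'=\Pi'DWD\Pi'$. We claim that

$$\nu\,\mathcal N(E,s)\ge\sum_Bn_B-2\sum_Bk_B-2\|K'\|_2^2 . \tag{13}$$

To see this, let $\mathcal U$ be the subspace of the range of $\Pi'$ spanned by eigenvectors of $K'$ with eigenvalues in $(-1,1)$. Its codimension $h$ is at most $\sum_Bk_B+\|K'\|_2^2$. Let $\mathcal V_-$ and $\mathcal V_+$ be the spectral subspaces $A<\omega$ and $A>-\omega$.

On $\mathcal V_-$ we have $D(A-2\omega)D\le-1$. Thus the form $D(H-E-2\omega)D$ is negative definite on $\mathcal V_-\cap\mathcal U$, and $H$ has at least $\dim\mathcal V_--h$ eigenvalues below $E+2\omega$. In the same way, it has at least $\dim\mathcal V_+-h$ eigenvalues above $E-2\omega$. Adding the counts and subtracting $\nu N$ proves (13).

### 5.2. Estimates of the three terms

**The levels of the blocks.** By (A.7), $\langle n_B\rangle\ge cm$. Taking $w=\omega$ and $z=i\omega$ in (A.5) gives $\langle(3/2)^{n_B/\nu}\rangle\le e^{Cm}$, and so $\langle n_B^2\rangle\le Cm^2$. The Paley–Zygmund inequality yields $\mathbb P(n_B\ge cm)\ge c$. The blocks are independent, so for some $c_2>0$,

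$$\mathbb P\Big(\sum_Bn_B<c_2mM\Big)\le e^{-cM}. \tag{14}$$

**The removed directions.** We have

$$D^2\le1+C\sum_{j\ge0:\ 2^j\omega\le1}\operatorname{Im}(A-i2^j\omega)^{-1},$$

with at most $2L$ terms on the right. For positive semidefinite matrices, $\det(1+X+X')\le\det(1+X)\det(1+X')$. Equation (A.5) and Hölder's inequality therefore give

$$\big\langle\det(1+tQ_B)^{1/(4L)}\big\rangle\le e^{CtL}\qquad(t>0). \tag{15}$$

Suppose that $k_B>k$. Then $\sum_{i>k}q_i>L^3$ and $1/N\le q_{k+1}\le8N$. Choose a power of two $t$ with $\frac12\le tq_{k+1}\le1$. Only $O(L)$ values of $t$ can occur, and for the chosen one

$$\ln\det(1+tQ_B)\ge k\ln\tfrac32+\tfrac12tL^3 .$$

By (15) and a union bound over $t$, $\mathbb P(k_B>k)\le CLe^{-k/(10L)}$. Hence $\langle e^{k_B/L^3}\rangle\le2$. Independence gives

$$\mathbb P\Big(\sum_Bk_B>2L^3M\Big)\le e^{-M}. \tag{16}$$

**The remaining couplings.** Condition on $A$. For blocks $B,B'$ that are $k$ steps apart on the ring,
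$$S_{xy}\le Ck^{-2}\Gamma_B(x)\Gamma_{B'}(y)\qquad(x\in B,\ y\in B').$$
By (A.1), their contribution $Z$ to $\|K'\|_2^2$ has mean at most $CL^6/k^2$.

These contributions are independent nonnegative quadratic forms in Gaussian variables. Diagonalizing such a form shows that $\langle e^{\tau Z}\rangle\le e^{2\tau\langle Z\rangle}$ whenever $0\le\tau\langle Z\rangle\le1/4$. With $\tau=cL^{-6}$ we obtain, for a large enough $C$,

$$\mathbb P\big(\|K'\|_2^2>CL^6M\big)\le e^{-M}. \tag{17}$$

Since $m\ge L^7$, outside the events (14), (16) and (17) the right side of (13) is at least $c_2mM/2\ge c_2s/8$. These events have total probability at most $3e^{-cM}\le\exp(-sL^{-8})$. This completes the proof of Theorem 1.

## 6. Conclusions

In the critical PBRM model, the cost of a gap of $s$ mean spacings is $s$ up to powers of $\ln N$. This holds from polylogarithmic to macroscopic gaps, at every fixed bandwidth, and for $\beta=1$, 2 and 4. On these scales it confirms the exponent predicted in Refs. [4,5]. It also shows that the bandwidth-dependent exponents of Refs. [14,15], fitted over a few mean spacings, cannot describe the far tail.

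The powers of $\ln N$ have not been optimized. They come mainly from the sums over length scales and energy scales in $\operatorname{tr}\Gamma|A|^{-1}$. Because of them, our bounds do not determine the tail when $N\to\infty$ is taken first at fixed $s$, and they do not give the coefficient $A$ in Eq. (4).

## Appendix A. Averages over the matrix elements

### A.1. Gaussian estimates

Let $W$ be a Hermitian matrix with independent centered Gaussian entries that couple two disjoint sets of sites. Suppose that its variances are at most $C\Gamma(x)\Gamma(y)$. For nonrandom matrices $U,V,F$,

$$\langle\|UWV\|_2^2\rangle\le C\|U\Gamma^{1/2}\|_2^2\,\|\Gamma^{1/2}V\|_2^2, \tag{A.1}$$

$$\big\langle\|U(WFW-\langle WFW\rangle)V\|_2^2\big\rangle\le C\|U\Gamma^{1/2}\|_2^2\,\|\Gamma^{1/2}F\Gamma^{1/2}\|_2^2\,\|\Gamma^{1/2}V\|_2^2. \tag{A.2}$$

Indeed, write $W=\sum_ag_aT_a$ with independent standard Gaussians $g_a$, where each $T_a$ connects one pair of sites. The left sides are at most $\sum_a\|UT_aV\|_2^2$ and $2\sum_{a,a'}\|UT_aFT_{a'}V\|_2^2$. After the variance bound is inserted, these sums factorize.

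If $F$ has no entries between the two sets, then $\langle WFW\rangle$ is diagonal in the sites. In this case

$$\langle WFW\rangle=\Gamma^{1/2}\Delta\Gamma^{1/2},\qquad\|\Delta\|\le C\sum_y\Gamma(y)\|F_{yy}\|. \tag{A.3}$$

We use two standard tail bounds.

**(T1)** Let $X$ be a matrix whose entries are polynomials of degree at most two in Gaussian variables. Hypercontractivity [17] gives $\langle\|X\|_2^p\rangle^{1/p}\le(p-1)\langle\|X\|_2^2\rangle^{1/2}$ for $p\ge2$. Taking $p=L$ shows that $\|X\|_2\le L^2\langle\|X\|_2^2\rangle^{1/2}$ with overwhelming probability.

**(T2)** Let $X$ be a centered Hermitian Gaussian matrix of dimension $n$, and put $\sigma^2=\|\langle X^2\rangle\|$. Then $\mathbb P(\|X\|>t)\le2ne^{-t^2/2\sigma^2}$ [18].

Finally, let $\zeta$ have independent centered Gaussian coordinates of variances $\sigma_i^2$, and put $|h|_*^2=\sum_ih_i^2/\sigma_i^2$. For a symmetric set $\mathcal C$ and an arbitrary measurable set $\mathcal G$,

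$$\mathbb P(\zeta-h\in\mathcal C)\ge e^{-|h|_*^2/2}\,\mathbb P(\zeta\in\mathcal C),\qquad \mathbb P(\zeta\in\mathcal G)\ge e^{-|h|_*^2}\,\mathbb P(\zeta+h\in\mathcal G)^2. \tag{A.4}$$

Both follow from the ratio of the shifted and unshifted densities. The first uses symmetrization, and the second uses the Cauchy–Schwarz inequality.

### A.2. Averages over the diagonal elements

Let $A=A_0+v$, where $A_0$ is a fixed Hermitian matrix of class $\beta$. Suppose that the $v_x$ are independent, with densities bounded by $\rho_0$. For a function $w\ge0$ on the sites and $\operatorname{Im}z>0$,

$$\Big\langle\det\big(1+w^{1/2}\operatorname{Im}(A-z)^{-1}w^{1/2}\big)^{1/\nu}\Big\rangle\le\prod_x\big(1+\pi\rho_0w(x)\big). \tag{A.5}$$

For $\nu=1$ this is a form of Minami's estimate [19], as extended in Refs. [20,21]. We repeat the argument to include $\beta=4$. The only additional facts needed are that Schur complements preserve self-duality, and that a self-dual $2\times2$ matrix is a scalar.

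Put $G=(A-z)^{-1}$. For a set $T$ of sites, $G_{TT}=(v_T-\Xi)^{-1}$, where $\Xi$ is independent of $v_T$ and $\operatorname{Im}\Xi>0$. Thus

$$(\det\operatorname{Im}G_{TT})^{1/\nu}=\left[\frac{\det\operatorname{Im}\Xi}{|\det(v_T-\Xi)|^2}\right]^{1/\nu}.$$

Take Schur complements onto one site $x\in T$. The right side becomes the same expression for the restriction of $\Xi$ to $T\setminus\{x\}$, multiplied by $\sigma_0/|v_x-\sigma|^2$. Here $v_x-\sigma$ and $\sigma_0$ are the scalar Schur complements of $v_T-\Xi$ and $\operatorname{Im}\Xi$.

Let $\chi$ have a unit component at $x$, with $(v_T-\Xi)\chi$ vanishing away from $x$. Then $\operatorname{Im}\sigma=\chi^\dagger(\operatorname{Im}\Xi)\chi$. This is at least $\sigma_0$, which is the minimum of that form over all vectors with the given component at $x$. The extra factor therefore has mean at most $\pi\rho_0$. By induction,

$$\big\langle(\det\operatorname{Im}G_{TT})^{1/\nu}\big\rangle\le(\pi\rho_0)^{|T|}.$$

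For positive semidefinite $X$ of class $\beta$, the expansion in principal minors reads $\det(1+X)^{1/\nu}=\sum_T(\det X_{TT})^{1/\nu}$. For $\nu=2$ this is the expansion of the quaternion determinant [3]. Summing over $T$ proves (A.5).

The case $|T|=1$ is Wegner's estimate [16]. It gives, for every $F\ge0$,

$$\langle\operatorname{tr}wF(A)\rangle\le\nu\rho_0\sum_xw(x)\int F(\lambda)\,d\lambda . \tag{A.6}$$

### A.3. A lower bound on the density of states

Let $H_B$ be the restriction of $H$ to a block, or $H$ itself. Its mean local density of states $\rho_x$ satisfies

$$\rho_x(\lambda)\ge c\qquad(|\lambda|\le E_0+1). \tag{A.7}$$

To prove this, let $H^{(x)}$ be $H_B$ with the site $x$ removed, and let $h$ be the removed column without its diagonal entry. The self-energy $\Sigma=h^\dagger(H^{(x)}-\lambda)^{-1}h$ is a real scalar. Averaging over $H_{xx}$, whose Gaussian density we call $\varrho$, gives $\rho_x(\lambda)=\langle\varrho(\lambda+\Sigma)\rangle$. It suffices to show that $|\Sigma|\le C$ with probability at least $1/2$.

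Put $\gamma(y)=d(x,y)^{-3/4}$ for $y\ne x$. The diagonal of $H^{(x)}$ can be written as $t\gamma+v^\perp$, where $t$ is Gaussian and independent of $v^\perp$. Since $\sum_y\gamma(y)^2\le C$, the density of $t$ is bounded. With all other variables fixed,

$$\Sigma=\sum_j\frac{r_j}{a_j+t},\qquad a_j\in\mathbb R,\quad r_j\ge0,\quad \sum_jr_j=\sum_{y\ne x}\frac{|H_{xy}|^2}{\gamma(y)} .$$

Boole's identity states that the set of $t$ with $|\Sigma|>\Lambda$ has length $2\sum_jr_j/\Lambda$. By (2), $\langle\sum_jr_j\rangle\le C\sum_{d\ge1}d^{-5/4}\le C$. Thus $\mathbb P(|\Sigma|>\Lambda)\le C/\Lambda$, and (A.7) follows.

Related resolvent averaging, and factorization of the hopping across a cut, appear in the work of Jiang and Shi [22] on the Anderson model with power-law hopping.
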